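\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Bphi}{B_{\epsilon_\phi}}
\newcommand{\dset}{d_{\mathrm{set}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak}

\begin{document}

\title{Curved Kakeya Estimates from Planiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

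\begin{abstract}
We give a short proof of Nadjimzadah's theorem on curved Kakeya sets in $\R^3$ for an open class of translation-invariant phase functions. The proof raises the lower bound for the Hausdorff dimension from $2.348\ldots$ to $5/2$. We apply the multilinear Kakeya inequality to the whole collection of curves to obtain plane fields. Under a finite-type condition, these plane fields force the curves in a hairbrush to be essentially disjoint. The argument needs no grains, planar maximal estimates, rescaling, or induction on scales.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

\subsection{Curved Kakeya in $\R^3$ and the exponent $5/2$}

The wave packets of a H\"ormander-type oscillatory integral operator concentrate along curves, and this leads to a Kakeya problem for those curves \cite{Bou91,Wis05}. Throughout, the phase function is \emph{translation-invariant}:
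\begin{align}
\phi(x,t,\xi)=\langle x,\xi\rangle+\psi(t,\xi),\qquad (x,t)\in\R^2\times\R,\quad \xi\in\R^2,
\end{align}
where $\psi$ is smooth near the origin and $\partial_t\nabla_\xi^2\psi(0,0)$ is invertible. Fix a sufficiently small $\epsilon_\phi>0$. The family $\cC(\phi)$ consists of the curves
\begin{align}
\ell_{\xi,v}=\{(x,t)\in\Bphi^3 : x=v-\nabla_\xi\psi(t,\xi)\},\qquad \xi,v\in\Bphi^2,
\end{align}
and $\xi$ is the \emph{direction} of $\ell_{\xi,v}$. A \emph{$\phi$-Kakeya set} is a compact set that contains a curve of $\cC(\phi)$, of positive length, in every direction. We write $\dset(\phi)$ for the infimum of the Hausdorff dimensions of $\phi$-Kakeya sets.

For straight lines, Wolff's hairbrush argument gives dimension $5/2$ \cite{Wol95}, and Wang and Zahl obtained dimension $3$ \cite{WZ25}. For curves the dimension can be as small as $2$ \cite{Bou91}. Gains over $2$ are known under chaotic curvature \cite{Sog99}, for generic phases \cite{GLX25}, and for semi-algebraic families that do not compress into a surface \cite{GGNSZ26}. Full dimension for a dense set of families would follow from the linear Kakeya conjecture in all dimensions \cite{Nad26}. The surfaces into which Wolff organizes a hairbrush exist only when the curves can be straightened to lines \cite{Wis05,GGNSZ26}.

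Nadjimzadah \cite{Nad25} nevertheless estimated curved hairbrushes, and proved $\dset(\phi)\geq(13-\sqrt{13})/4=2.348\ldots$ for an open class of phases. His proof combines multilinear Kakeya with the grain structure and induction on scales of Katz, Wu, and Zahl \cite{KWZ23}, and with Zahl's planar maximal estimate \cite{Zah23}. We prove his theorem, in a stronger form, using only the first of these tools.

\begin{theorem}[Main Theorem]\label{thm: main}
Suppose that $\partial_t\nabla_\xi^2\psi(0,0)=I_-:=\operatorname{diag}(1,-1)$, and that the matrices $B=\frac12\partial_t^2\nabla_\xi^2\psi(0,0)$ and $C=\frac16\partial_t^3\nabla_\xi^2\psi(0,0)$ satisfy
\begin{align}\label{eq: open condition}
|B_{12}(B_{22}-B_{11})+C_{12}|>\tfrac12\,|B_{22}^2-B_{11}^2+C_{11}+C_{22}|.
\end{align}
Then $\dset(\phi)\geq 5/2$. Moreover, for every $\epsilon>0$ there is $\delta_0=\delta_0(\epsilon,\phi)>0$ with the following property. Let $0<\delta\leq\delta_0$, let $L\subset\cC(\phi)$ have $\delta$-separated directions, and let $E$ be a union of $\delta$-cubes such that $\ell\cap E$ has length at least $\lambda$ for every $\ell\in L$. Then
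\begin{align}\label{eq: main}
|E|\geq\delta^{\epsilon}\lambda^{62}\,\delta^{1/2}(\delta^2\#L)^{3/4}.
\end{align}
\end{theorem}

The hypotheses are those of \cite[Theorem 1]{Nad25}. The conclusion there has $\lambda^{M(\epsilon)}\delta^{(1+a)/2}$, with $a=(\sqrt{13}-3)/2>0$, in place of $\lambda^{62}\delta^{1/2}$, so it follows from \eqref{eq: main}. We have not tried to optimize the power of $\lambda$.

\subsection{The finite-type Kakeya estimate}

We use only one consequence of \eqref{eq: open condition}. A \emph{Jacobi field} is a first variation of a curve within $\cC(\phi)$. We say that $\phi$ is of \emph{type $k$} (formally Condition \ref{cond: type}) if the determinant of two independent Jacobi fields vanishes to order at most $k$. A short computation shows that the phases in Theorem \ref{thm: main} are of type $3$.

\begin{theorem}[Finite-type Kakeya]\label{thm: type}
Suppose that $\phi$ is of type $k$. For $\epsilon,\delta,L,E,\lambda$ as in Theorem \ref{thm: main},
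\begin{align}
|E|\geq\delta^{\epsilon}\lambda^{20k+2}\,\delta^{1/2}(\delta^2\#L)^{3/4}.
\end{align}
\end{theorem}

Several ingredients of the proof are borrowed. The hairbrush count and the choice of a typical angle are Wolff's \cite{Wol95}. Planiness was introduced by Katz, {\L}aba, and Tao \cite{KLT00}. Its derivation from multilinear Kakeya goes back to Bennett, Carbery, and Tao \cite{BCT06}, and we use a broad--narrow dichotomy in the style of Bourgain and Guth \cite{BG11}. Katz and Zahl combined planiness with a brush argument for lines in $\R^4$ \cite{KZ21}. Condition \ref{cond: type} is a relative of the conditions in \cite{Sog99} and of the contact order in \cite{DGGZ24}.

The idea of using multilinear Kakeya to control curved hairbrushes is from \cite{Nad25}, where the inequality is applied to the curves of one hairbrush. The difference here is that we apply it to all of $L$ before choosing a stem, so the resulting planes do not depend on the stem. This lets us bypass the 3-parameter estimate \cite[Theorem 2]{Nad25}, which we neither use nor reprove.

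\subsection{Sketch of the proof of Theorem \ref{thm: type}}

Take $\lambda=1$ and $\#L=\delta^{-2}$. Suppose that each cube of $E$ meets $\mu$ curves, typically at angle about $1$. Then $|E|\approx1/\mu$, and a hairbrush contains about $\mu/\delta$ curves. If these are essentially disjoint, then $|E|\gtrapprox\mu\delta$, and hence $|E|\gtrapprox\delta^{1/2}$. Disjointness comes from three observations.
\begin{enumerate}
\item At each angular scale, the curves through a typical cube $Q$ are few or nearly coplanar. So a curve $\ell'$ that crosses $\ell$ in $Q$ leaves $\ell$ in one of a few directions $e(Q)$.
\item Let a stem cross $\ell$ in a cube $P$ and leave it in the direction $f(P)$. If $\ell'$ is close to $\ell$ and also meets the stem, then the three curves form a thin triangle. The Jacobi field that starts at $Q$ in the direction $e(Q)$ must then be nearly parallel to $f(P)$ when it reaches $P$.
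\item This alignment is rare, whatever the functions $e$ and $f$ are. Otherwise two independent Jacobi fields would be nearly parallel along much of $\ell$, contrary to finite type.
\end{enumerate}
After the aligned pairs $(P,Q)$ are discarded, each cube meets few curves of the hairbrush.

\subsection{Outline of the article}

Section \ref{sec: geometry} defines finite type, and Section \ref{sec: notation} fixes notation. Section \ref{sec: tools} proves the three observations. Section \ref{sec: proof} proves Theorem \ref{thm: type}, and Section \ref{sec: verify} deduces Theorem \ref{thm: main}.

\section{Geometry of Jacobi fields}\label{sec: geometry}

Set $I_\phi=[-2\epsilon_\phi,2\epsilon_\phi]$ and $A_\xi(t)=\nabla_\xi^2\psi(t,\xi)-\nabla_\xi^2\psi(0,\xi)$. A dot denotes a derivative in $t$. We take $\epsilon_\phi$ so small that every average of the matrices $\dot A_\xi(t)$, for $(t,\xi)\in I_\phi\times\Bphi^2$, is invertible with uniformly bounded inverse.

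\begin{definition}[Jacobi fields]
The Jacobi field with direction $\xi$ and parameter $w=(u,\eta)\in\R^2\times\R^2$ is
\begin{align}
Z_{\xi,w}(t)=u+A_\xi(t)\eta.
\end{align}
For a curve $\ell$ with direction $\xi$, define the matrix
\begin{align}
J_\ell(s,t)=(A_\xi(s)-A_\xi(t))\dot A_\xi(t)^{-1}.
\end{align}
Thus $s\mapsto J_\ell(s,t)e$ is the Jacobi field that vanishes at height $t$ and has derivative $e$ there.
\end{definition}

\begin{condition}[Type $k$]\label{cond: type}
Let $k\geq2$. The phase $\phi$ is of \emph{type $k$} if, for all linearly independent $w,w'\in\R^4$, the function $g(t)=\det(Z_{0,w}(t),Z_{0,w'}(t))$ satisfies $g^{(j)}(0)\neq0$ for some $0\leq j\leq k$.
\end{condition}

\begin{example}[Lines are not of finite type]
If $A_0(t)=tI$, then the Jacobi fields $\eta$ and $t\eta$ are parallel for all $t$. They describe the lines in a plane.
\end{example}

\section{Notation and Discretization}\label{sec: notation}

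\subsection{Asymptotic notation}

Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $\phi$ and $k$, unless a subscript shows a further dependence. We always assume that $0<\epsilon<1$ and that $\delta$ is small in terms of $\epsilon$ and $\phi$. We write $\Lambda=|\log\delta|$, and $\cD$ for the set of $O(\Lambda)$ scales $2^j\delta\in[\delta,1]$.

\subsection{Distances and angles}

For $\ell=\ell_{\xi,v}$, write $\xi_\ell=\xi$ and $X_\ell(t)=v-\nabla_\xi\psi(t,\xi)$, $t\in I_\phi$.

\begin{lemma}[Linearization]\label{lem: linear}
Let $\ell,\ell'\in\cC(\phi)$, $r=|\xi_{\ell'}-\xi_\ell|$, and $D=X_{\ell'}-X_\ell$. For $s,t\in I_\phi$,
\begin{gather}
|\dot D(t)|\sim r,\qquad|\ddot D(t)|\lesssim r,\qquad|D(s)-D(t)|\sim r|s-t|,\label{eq: escape}\\
D(s)-D(t)=J_\ell(s,t)\dot D(t)+O(r^2).\label{eq: linear}
\end{gather}
Also $|J_\ell(s,t)e|\sim|s-t|$ for every unit vector $e$.
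\end{lemma}

\begin{proof}
Put $\xi=\xi_\ell$ and $\eta=\xi_{\ell'}-\xi_\ell$. Then $\dot D(t)=-\int_0^1\dot A_{\xi+\theta\eta}(t)\eta\,d\theta$. Differentiating and integrating in $t$ gives \eqref{eq: escape}, by the choice of $\epsilon_\phi$. The same choice gives the last assertion. Taylor's theorem in $\xi$ gives
\[
D(s)-D(t)=-(A_\xi(s)-A_\xi(t))\eta+O(r^2),\qquad\dot D(t)=-\dot A_\xi(t)\eta+O(r^2),
\]
and \eqref{eq: linear} follows.
\end{proof}

When $\xi_{\ell'}\neq\xi_\ell$, the direction in which $\ell'$ moves away from $\ell$ at height $t$ is
\begin{align}
\bu_{\ell,\ell'}(t)=\frac{\dot X_{\ell'}(t)-\dot X_\ell(t)}{|\dot X_{\ell'}(t)-\dot X_\ell(t)|}\in S^1.
\end{align}

\subsection{Cubes and incidences}

From now on a \emph{cube} is a cube of the $\delta$-grid. We may assume that $E$ is a union of such cubes, since replacing $E$ by the union of the grid cubes that meet it multiplies $|E|$ by $O(1)$. Let $t_Q$ be the height of the center of $Q$. A curve meets $O(1)$ cubes at each height, and has length $O(\delta)$ in each of them. If $\ell$ and $\ell'$ both meet $Q$, then $X_{\ell'}(t_Q)-X_\ell(t_Q)=O(\delta)$.

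An \emph{incidence} is a pair $(\ell,Q)$ such that $\ell\in L$ meets $Q$. There are $O(\delta^{-1}\#L)$ incidences. We write $L(Q)$ for the set of curves in $L$ that meet $Q$. The directions of $L$ are always $\delta$-separated, so a disc of radius $r\geq\delta$ contains $O((r/\delta)^2)$ of them.

\section{Main Tools in the Proof of Theorem \ref{thm: type}}\label{sec: tools}

\subsection{Planiness}

The following is the only Kakeya-type estimate that we quote.

\begin{theorem}[Multilinear Kakeya {\cite[Theorem 6]{BG11}}]\label{thm: BG}
Let $\Gamma_1,\dots,\Gamma_N$ be algebraic curves, restricted to the unit ball $B^4\subset\R^4$, whose degrees and $C^2$ norms are at most $d$. Let $T_i$ be the $\delta$-neighborhood of $\Gamma_i$. For $\x\in T_i$, let $\bn_i(\x)$ be the unit tangent to $\Gamma_i$ at a point within $\delta$ of $\x$. Then
\begin{align}
\int_{B^4}\Big(\sum_{i_1,i_2,i_3}\chi_{T_{i_1}}\chi_{T_{i_2}}\chi_{T_{i_3}}|\bn_{i_1}\wedge\bn_{i_2}\wedge\bn_{i_3}|\Big)^{1/2}\lesssim_d\delta^4N^{3/2}.
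\end{align}
\end{theorem}

We use it in a discrete form for smooth curves.

\begin{lemma}[Transverse triples]\label{lem: triples}
Suppose that the directions of $L$ lie in a disc of radius $2r$, where $r\geq\delta$. Let $\nu\geq C_1\delta r$, where $C_1=C_1(\epsilon,\phi)$ is large. Let $T(Q)$ be the number of triples $\ell_1,\ell_2,\ell_3\in L(Q)$ whose velocities $p_i=\dot X_{\ell_i}(t_Q)$ satisfy $|\det(p_2-p_1,p_3-p_1)|\geq\nu$. Then
\begin{align}
\sum_QT(Q)^{1/2}\lesssim_\epsilon\delta^{-\epsilon}\nu^{-1/2}(\#L)^{3/2}.
\end{align}
\end{lemma}

\begin{proof}
Cut $I_\phi$ into $O(\delta^{-\epsilon})$ intervals of length at most $\delta^\epsilon$, and consider the cubes with $t_Q$ in one of them. On this interval, each $X_\ell$ agrees with a Taylor polynomial of degree $\lceil1/\epsilon\rceil$ up to $O_\epsilon(\delta)$ in $C^1$. Apply Theorem \ref{thm: BG} to the graphs of these polynomials, placed in $\R^3\times\{0\}$, with tubes of radius a large multiple of $\delta$.

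For a triple counted by $T(Q)$, the three tubes contain $Q\times[0,\delta]$. Their tangents there are parallel to $(p_i+O_\epsilon(\delta),1,0)$. The $p_i$ are within $O(r)$ of one another, so these errors change $\det(p_2-p_1,p_3-p_1)$ by $O_\epsilon(\delta r)$, which is at most $\nu/2$. Hence the integrand is $\gtrsim(\nu T(Q))^{1/2}$ on $Q\times[0,\delta]$. Sum over the cubes, and then over the intervals.
\end{proof}

\begin{proposition}[Planiness]\label{prop: planiness}
Let $0<\kappa\leq\delta^\epsilon$. One can delete $O_\epsilon(\kappa\Lambda\delta^{-1}\#L)$ incidences, and choose unit vectors $e_r(\ell,Q)$ for $r\in\cD$, so that every surviving incidence $(\ell,Q)$ has the following property. For all but $O(\Lambda\kappa^{-8})$ of the surviving incidences $(\ell',Q)$ with $\ell'\neq\ell$,
\begin{align}\label{eq: planiness}
\bu_{\ell,\ell'}(t_Q)=\pm e_r(\ell,Q)+O(\kappa)\quad\text{for some }r\in\cD.
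\end{align}
\end{proposition}

\begin{proof}
For each $r\in\cD$, consider the discs $\omega$ of radius $2r$ centered on $r\mathbb Z^2$, and put $L_\omega=\{\ell\in L:\xi_\ell\in\omega\}$. Each direction lies in $O(\Lambda)$ discs in total. Given a cube $Q$ and a disc $\omega$, let $n=\#L_\omega(Q)$, and consider the $n$ velocities $\dot X_\ell(t_Q)$, $\ell\in L_\omega(Q)$. Call the pair $(Q,\omega)$
\begin{itemize}
\item \emph{light} if $n\leq\kappa^{-8}$;
\item \emph{flat} if it is not light and all but at most $\kappa n$ of the velocities lie within $\kappa r$ of some line, which we then fix;
\item \emph{broad} otherwise.
\end{itemize}
For each flat pair, delete the incidences whose velocities are farther than $\kappa r$ from the line. This removes $O(\kappa\Lambda\delta^{-1}\#L)$ incidences in all. For each broad pair, delete all $n$ incidences.

To count the latter, fix $\omega$ and let $(Q,\omega)$ be broad. Choose any of the velocities $p_1$. There are at least $\kappa n$ choices of $p_2$ with $|p_2-p_1|>\kappa r$. There are then at least $\kappa n$ choices of $p_3$ farther than $\kappa r$ from the line through $p_1$ and $p_2$. So in Lemma \ref{lem: triples}, applied to $L_\omega$ with $\nu=\kappa^2r^2$, we have
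\[
T(Q)^{1/2}\geq\kappa n^{3/2}\geq\kappa^{-3}n.
\]
The lemma does apply: $\kappa^{-8}<n\lesssim(r/\delta)^2$ gives $\nu\gtrsim\kappa^{-2}\delta r$. Using $\delta^{-\epsilon}\leq\kappa^{-1}$ and $(\#L_\omega)^{1/2}\lesssim r/\delta$, we obtain
\[
\sum_{Q:\,(Q,\omega)\text{ broad}}\#L_\omega(Q)\lesssim_\epsilon\kappa^3\delta^{-\epsilon}(\kappa r)^{-1}(\#L_\omega)^{3/2}\lesssim\kappa\delta^{-1}\#L_\omega.
\]
Summing over $\omega$ gives the stated bound on the number of deletions.

Now let $(\ell,Q)$ survive and let $r\in\cD$. Choose a disc $\omega$ of radius $2r$ whose center is within $r$ of $\xi_\ell$. The pair $(Q,\omega)$ is not broad. Consider the surviving $(\ell',Q)$ with $r/2<|\xi_{\ell'}-\xi_\ell|\leq r$, all of which have $\ell'\in L_\omega(Q)$. If the pair is light, there are at most $\kappa^{-8}$ of them; we count them as exceptions and choose $e_r(\ell,Q)$ arbitrarily. If the pair is flat, let $e_r(\ell,Q)$ be parallel to its line. The velocities of $\ell$ and $\ell'$ lie within $\kappa r$ of this line and are at distance $\sim r$ from each other, so \eqref{eq: planiness} holds. Every $\ell'\neq\ell$ is accounted for by some $r\in\cD$.
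\end{proof}

\subsection{Thin triangles}

\begin{lemma}[Thin triangles are aligned]\label{lem: triangle}
Suppose that $\ell$ and $\ell'$ meet a cube $Q$, that $\ell$ and $\ell_0$ meet a cube $P$, and that $\ell'$ and $\ell_0$ meet a cube $P'$. Put $r=|\xi_{\ell'}-\xi_\ell|$ and $\sigma=|\xi_{\ell_0}-\xi_\ell|$. If $0<\kappa\leq1$ and $\delta/\kappa\leq r\leq\kappa\sigma$, then
\begin{align}
\big|\det\big(J_\ell(t_P,t_Q)\,\bu_{\ell,\ell'}(t_Q),\ \bu_{\ell,\ell_0}(t_P)\big)\big|\lesssim\kappa.
\end{align}
\end{lemma}

\begin{proof}
Write $t,s,s'$ for the heights of $Q,P,P'$. Put $D=X_{\ell'}-X_\ell$ and $D_0=X_{\ell_0}-X_\ell$. Each of $D(t)$, $D_0(s)$ and $D(s')-D_0(s')$ is $O(\delta)$, and hence $O(\kappa r)$. By \eqref{eq: escape},
\[
\sigma|s'-s|\sim|D_0(s')-D_0(s)|\leq|D(s')|+O(\delta)\lesssim r.
\]
In particular $|s'-s|\lesssim\kappa$ and $\sigma|s'-s|^2\lesssim\kappa r$. By \eqref{eq: escape} and Taylor's theorem,
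\[
D(s)=D(s')+O(\kappa r)=D_0(s')+O(\kappa r)=(s'-s)\dot D_0(s)+O(\kappa r).
\]
On the other hand $r\leq\kappa$, so \eqref{eq: linear} gives $D(s)=J_\ell(s,t)\dot D(t)+O(\kappa r)$. Take the determinant of both expressions with $\bu_{\ell,\ell_0}(s)$, which is parallel to $\dot D_0(s)$, and divide by $|\dot D(t)|\sim r$.
\end{proof}

\subsection{Alignment is rare}

This is the only subsection that uses Condition \ref{cond: type}. Recall the elementary sublevel set estimate (see \cite{CCW99}): if $j\geq1$ and $|g^{(j)}|\geq c$ on an interval, then the subset where $|g|\leq\kappa$ has measure $O_j((\kappa/c)^{1/j})$.

\begin{lemma}[Jacobi fields are rarely parallel]\label{lem: sublevel}
Let $\phi$ be of type $k$ and let $\ell\in\cC(\phi)$. For unit vectors $e,e'$, distinct $t,t'\in I_\phi$, and $\kappa>0$,
\begin{align}
\big|\{s\in I_\phi:|\det(J_\ell(s,t)e,J_\ell(s,t')e')|\leq\kappa\}\big|\lesssim(\kappa/|t-t'|)^{1/k}.
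\end{align}
\end{lemma}

\begin{proof}
Let $\xi=\xi_\ell$ and $g(s)=\det(Z_{\xi,w}(s),Z_{\xi,w'}(s))$. Suppose first that $w,w'$ are orthonormal. Such pairs form a compact set. So by Condition \ref{cond: type}, if $\epsilon_\phi$ is small, there is $j=j(w,w')\leq k$ with $|g^{(j)}|\gtrsim1$ on all of $I_\phi$. Therefore $|\{|g|\leq\kappa\}|\lesssim\kappa^{1/k}$. (If $j=0$, this set is empty unless $\kappa\gtrsim1$.) Since $g$ is bilinear and alternating in $(w,w')$, for any independent pair we get
\[
|\{|g|\leq\kappa\}|\lesssim(\kappa/|w\wedge w'|)^{1/k}.
\]
Now let $w,w'$ be the parameters of the Jacobi fields $J_\ell(\cdot,t)e$ and $J_\ell(\cdot,t')e'$. Then $|w|\sim1$. Evaluation of a Jacobi field at height $t$ is a linear map $\R^4\to\R^2$ of norm $O(1)$. It sends $w$ to $0$, and it sends $w'$ to a vector of length $\sim|t-t'|$. Hence $w'$ is at distance $\gtrsim|t-t'|$ from $\R w$, and $|w\wedge w'|\gtrsim|t-t'|$.
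\end{proof}

\begin{proposition}[Alignment is rare]\label{prop: rare}
Let $\phi$ be of type $k$ and let $\kappa\geq\delta$. Let $Y$ be a set of cubes that meet $\ell$, and let $e,f:Y\to S^1$ be arbitrary functions. Then
\begin{align}
\#\{(P,Q)\in Y^2:|\det(J_\ell(t_P,t_Q)e(Q),f(P))|\leq\kappa\}\lesssim\kappa^{1/(2k)}\delta^{-2}.
\end{align}
\end{proposition}

\begin{proof}
Call this set $G$. Since $\#Y\lesssim\delta^{-1}$, Cauchy--Schwarz gives $\gtrsim\delta(\#G)^2$ triples $(P,Q,Q')$ with $(P,Q),(P,Q')\in G$. For such a triple, put
\[
g(s)=\det\big(J_\ell(s,t_Q)e(Q),\,J_\ell(s,t_{Q'})e(Q')\big).
\]
At $s=t_P$, both vectors have length $O(1)$ and lie within $\kappa$ of the line $\R f(P)$. Thus $|g(t_P)|\lesssim\kappa$. As $|\dot g|\lesssim1$ and $\kappa\geq\delta$, we have $|g|\lesssim\kappa$ at all heights of points of $P$. By Lemma \ref{lem: sublevel}, the number of choices of $P$ for given $Q,Q'$ is
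\[
\lesssim\delta^{-1}\kappa^{1/k}(\delta+|t_Q-t_{Q'}|)^{-1/k}.
\]
(When $t_Q=t_{Q'}$, this follows from $\#Y\lesssim\delta^{-1}$.) Since $k\geq2$, the sum over $Q,Q'$ is $O(\kappa^{1/k}\delta^{-3})$. Hence $(\#G)^2\lesssim\kappa^{1/k}\delta^{-4}$.
\end{proof}

\section{Proof of Theorem \ref{thm: type}}\label{sec: proof}

We may assume that $L\neq\emptyset$ and $0<\lambda\leq1$. Let $\cQ$ be the set of cubes of $E$, and put
\[
N=\#L,\qquad\kappa=\delta^\epsilon\lambda^{4k}.
\]
We will show that
\begin{align}\label{eq: goal}
\#\cQ\gtrsim\Lambda^{-5/2}\lambda^{3/2}\kappa^5\,\delta^{-1}N^{3/4}.
\end{align}
Multiplying by $\delta^3$ then gives $|E|\geq\delta^{6\epsilon}\lambda^{20k+2}\delta^{1/2}(\delta^2N)^{3/4}$, which is the theorem after renaming $\epsilon$. If $\kappa<\delta$, then \eqref{eq: goal} follows from $\#\cQ\geq1$ and $N\lesssim\delta^{-2}$. So assume that $\kappa\geq\delta$.

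\step{Step 1: Planiness and multiplicity}

Let $\cI_0$ be the set of incidences $(\ell,Q)$ with $Q\in\cQ$. Then $\#\cI_0\gtrsim\lambda N/\delta$. Put
\begin{align}\label{eq: mu}
\mu=\frac{\#\cI_0}{4\#\cQ}\gtrsim\frac{\lambda N}{\delta\,\#\cQ}.
\end{align}
If $\mu<2$, then \eqref{eq: mu} already gives \eqref{eq: goal}, so assume that $\mu\geq2$. Remove from $\cI_0$ the incidences deleted in Proposition \ref{prop: planiness}. Since $\kappa\leq\delta^\epsilon\lambda$, these are at most a quarter of $\cI_0$. Also remove those with $\#L(Q)<\mu$, which are again at most a quarter. Call the remaining set $\cI_1$.

\step{Step 2: Finding a typical angle $\sigma$}

For each $(\ell,Q)\in\cI_1$, there is $\sigma\in\cD$ such that
\begin{align}\label{eq: stems}
\#\{\ell_0\in L(Q):\sigma/2<|\xi_{\ell_0}-\xi_\ell|\leq\sigma\}\gtrsim\Lambda^{-1}\#L(Q).
\end{align}
By pigeonholing, a single $\sigma$ works for a set $\cI\subset\cI_1$ with $\#\cI\gtrsim\Lambda^{-1}\lambda N/\delta$. Choose an integer $m\gtrsim\mu/\Lambda$ and, for each $(\ell,Q)\in\cI$, list $m$ of the curves in \eqref{eq: stems}. We call them the \emph{stems} of $(\ell,Q)$.

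We record a consequence of \eqref{eq: stems}. For a fixed $Q$, any $3\sigma$-separated subset of $\{\xi_\ell:(\ell,Q)\in\cI\}$ has $O(\Lambda)$ elements, because the corresponding subsets of $L(Q)$ in \eqref{eq: stems} are disjoint. So the $\sigma$-neighborhood of this set of directions is covered by $O(\Lambda)$ discs of radius $4\sigma$. Each disc contains $\lesssim\min(N,(\sigma/\delta)^2)\leq N^{1/2}\sigma/\delta$ directions of $L$. Therefore
\begin{align}\label{eq: few stems}
\#\{\ell_0\in L:|\xi_{\ell_0}-\xi_\ell|\leq\sigma\text{ for some $\ell$ with }(\ell,Q)\in\cI\}\lesssim\Lambda N^{1/2}\sigma/\delta.
\end{align}

\step{Step 3: Most paths are not aligned}

A \emph{path} is a tuple $(\ell_0,P,\ell,Q)$ such that $(\ell,P),(\ell,Q)\in\cI$ and $\ell_0$ is a stem of $(\ell,P)$. By Cauchy--Schwarz, the number of paths is at least
\begin{align}\label{eq: paths}
m(\#\cI)^2/N\gtrsim\Lambda^{-2}\lambda^2\,mN\delta^{-2}.
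\end{align}
Let $C_0=C_0(\phi)\geq1$ be a large constant, to be fixed in Step 4. Call a path \emph{aligned} if
\begin{align}\label{eq: aligned}
\big|\det\big(J_\ell(t_P,t_Q)\,e_r(\ell,Q),\ \bu_{\ell,\ell_0}(t_P)\big)\big|\leq C_0\kappa\quad\text{for some }r\in\cD,
\end{align}
and \emph{good} otherwise.

Fix $\ell\in L$, $r\in\cD$ and $1\leq i\leq m$. Apply Proposition \ref{prop: rare} to $Y=\{Q:(\ell,Q)\in\cI\}$, with $e(Q)=e_r(\ell,Q)$ and $f(P)=\bu_{\ell,\ell_0}(t_P)$, where $\ell_0$ is the $i$th stem of $(\ell,P)$. Summing over $\ell$, $r$ and $i$, we find that the number of aligned paths is
\[
\lesssim\Lambda\kappa^{1/(2k)}\,mN\delta^{-2}=\Lambda\delta^{\epsilon/(2k)}\lambda^2\,mN\delta^{-2}.
\]
For small $\delta$ this is negligible compared with \eqref{eq: paths}. So at least half of the paths are good.

\step{Step 4: Hairbrushes are essentially disjoint}

Fix $\ell_0$ and $Q$. Let $H$ be the set of curves $\ell$ for which $(\ell_0,P,\ell,Q)$ is a good path for some $P$. We claim that
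\begin{align}\label{eq: disjoint}
\#H\lesssim\Lambda\kappa^{-10}.
\end{align}
Take $\ell\in H$, with good path $(\ell_0,P,\ell,Q)$. Suppose that $\ell'\in H$ satisfies $\delta/\kappa\leq|\xi_{\ell'}-\xi_\ell|\leq\kappa\sigma/2$. Then Lemma \ref{lem: triangle} applies to $\ell,\ell',\ell_0$. If \eqref{eq: planiness} held for $\ell'$, the lemma would give \eqref{eq: aligned}, provided that $C_0$ is large in terms of $\phi$. This contradicts goodness, so $\ell'$ is one of the $O(\Lambda\kappa^{-8})$ exceptions in Proposition \ref{prop: planiness}. In addition, only $O(\kappa^{-2})$ curves have $|\xi_{\ell'}-\xi_\ell|<\delta/\kappa$.

Thus any set of diameter $\kappa\sigma/2$ contains $O(\Lambda\kappa^{-8})$ directions of $H$. All directions of $H$ lie within $\sigma$ of $\xi_{\ell_0}$, so they are covered by $O(\kappa^{-2})$ such sets. This proves \eqref{eq: disjoint}.

\step{Step 5: Counting the good paths}

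There are $\#\cQ$ choices for $Q$. Given $Q$, the choices for $\ell_0$ are bounded by \eqref{eq: few stems}, and then the choices for $\ell$ by \eqref{eq: disjoint}. Given $\ell$ and $\ell_0$, the cubes $P$ that meet both have heights within $O(\delta/\sigma)$ of one another by \eqref{eq: escape}, so there are $O(1/\sigma)$ of them. Comparing with Step 3,
\[
\Lambda^{-2}\lambda^2\,mN\delta^{-2}\lesssim\#\cQ\cdot\frac{\Lambda N^{1/2}\sigma}{\delta}\cdot\Lambda\kappa^{-10}\cdot\frac1\sigma.
\]
By \eqref{eq: mu} we have $m\gtrsim\lambda N/(\Lambda\delta\,\#\cQ)$. Hence
\[
(\#\cQ)^2\gtrsim\Lambda^{-5}\lambda^3\kappa^{10}\,\delta^{-2}N^{3/2},
\]
which is \eqref{eq: goal}. \qed

\section{Proof of Theorem \ref{thm: main}}\label{sec: verify}

\subsection{Verifying that $\phi$ is of type $3$}

The estimate \eqref{eq: main} follows from Theorem \ref{thm: type} and the next lemma. The quadratic form $\det(\eta,S\eta)$ in its proof is, up to sign, the one found in \cite[Section 8]{Nad25}.

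\begin{lemma}\label{lem: type 3}
Under the hypotheses of Theorem \ref{thm: main}, $\phi$ is of type $3$.
\end{lemma}

\begin{proof}
Put $\tilde B=I_-B$ and $\tilde C=I_-C$. Multiplying all Jacobi fields by $I_-$ only changes the sign of their determinants. After doing so and renaming $u$, we have
\[
Z_{0,(u,\eta)}(t)=u+t\eta+t^2\tilde B\eta+t^3\tilde C\eta+O(t^4).
\]
Suppose that $w=(u,\eta)$ and $w'=(u',\eta')$ are independent and that $g=\det(Z_{0,w},Z_{0,w'})$ is $O(t^4)$. We may replace $w,w'$ by any basis of their span. Since $g(0)=\det(u,u')=0$, we can arrange that $u=0$, and so $\eta\neq0$. Then
\[
g(t)/t=\det\big(\eta+t\tilde B\eta+t^2\tilde C\eta,\ u'+t\eta'+t^2\tilde B\eta'\big)+O(t^3),
\]
and the coefficients of $1$, $t$ and $t^2$ must vanish.

The constant term shows that $u'$ is a multiple of $\eta$. If $u'=0$, the coefficient of $t$ gives $\det(\eta,\eta')=0$, contrary to independence. So we can rescale $w'$ to get $u'=\eta$. The coefficient of $t$ is now $\det(\eta,\eta'-\tilde B\eta)$. After subtracting a multiple of $w$ from $w'$, we therefore have $\eta'=\tilde B\eta$. The coefficient of $t^2$ is then
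\[
\det(\eta,S\eta),\qquad S=\tilde B^2-\tilde C.
\]
Hence $S$ has a real eigenvector. But
\begin{align*}
S_{21}=-S_{12}&=B_{12}(B_{22}-B_{11})+C_{12},\\
S_{22}-S_{11}&=B_{22}^2-B_{11}^2+C_{11}+C_{22},
\end{align*}
so \eqref{eq: open condition} says exactly that the discriminant $(S_{22}-S_{11})^2+4S_{12}S_{21}$ of the characteristic polynomial of $S$ is negative. This is a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{thm: type} also covers some positive-definite phases. Let $A_0(t)=tI+t^3C+t^4F$, where $C$ and $F$ are symmetric and have no common eigenvector. The computation above shows that $g=O(t^4)$ only when the span of $w,w'$ has a basis $(0,\eta),(\eta,0)$ with $\eta$ an eigenvector of $C$. For this basis $g(t)=t^4\det(F\eta,\eta)$, and $\det(F\eta,\eta)\neq0$. So such a phase is of type $4$.
\end{remark}

\subsection{The Hausdorff dimension bound}

The remaining deduction is standard. Let $K$ be a $\phi$-Kakeya set and let $d<5/2$. There are $c>0$ and a set $\Xi$ of directions, of positive outer measure, whose curves in $K$ have length at least $2c$. Cover $K$ by dyadic cubes of side at most $2^{-j_0}$, and let $E_j$ be the union of those of side $2^{-j}$.

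Since $\sum_jj^{-2}<2$, for each $\xi\in\Xi$ the corresponding curve has length at least $cj^{-2}$ in some $E_j$. Hence a single $j\geq j_0$ works for a set of directions of outer measure $\gtrsim_Kj^{-2}$. With $\delta=2^{-j}$, this set contains $\gtrsim_Kj^{-2}\delta^{-2}$ directions that are $\delta$-separated. By \eqref{eq: main}, the number of cubes in $E_j$ is $\gtrsim_Kj^{-O(1)}\delta^{\epsilon-5/2}$. If $\epsilon<5/2-d$ and $j_0$ is large, this exceeds $\delta^{-d}$. So the $d$th powers of the side lengths in the cover sum to at least $1$, and $\dim_HK\geq d$. This proves $\dset(\phi)\geq5/2$. \qed

\end{document}
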